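\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem*{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\E}{\operatorname{\mathbb E}}
\renewcommand{\Pr}{\operatorname{\mathbb P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\T}{^{\mathrm T}}

\title{Asymptotic enumeration of self-complementary graphs\\ with given degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Self-complementary graphs were counted exactly by Read in 1963 and asymptotically by Palmer in 1970. The enumeration of the regular ones has remained open. We settle the asymptotic form of this problem: up to isomorphism, there are
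\[
 \bigl(e^{1/8}+o(1)\bigr)\frac{2^{2k^2-k}}{k!\,(2\pi k)^{k/2}}
\]
regular self-complementary graphs on $4k+1$ vertices. More generally, we find the asymptotic number of self-complementary graphs with any degree sequence that satisfies the Clapham--Kleitman inequalities with linear slack. The proof rests on a local limit theorem in dimension $k$ for random signed sums of the vectors $e_i$ and $e_i\pm e_j$.

As applications, we show that the degrees of a random self-complementary graph are approximated in total variation by independent binomial variables. We also show that a question of Kotzig on regular self-complementary graphs, whose answer is negative in general, has a positive answer for all but an exponentially small fraction of them.
\end{abstract}

\section{Introduction}

Counting graphs by their degrees is one of the basic problems of asymptotic enumeration. For ordinary graphs with nearly equal degrees, there are now asymptotic formulae at all densities, and they lead to a precise description of the degrees of a random graph~\cite{MW90,MW97,LW}. Much less is known for classes of graphs defined by a symmetry.

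A classical example is the class of \emph{self-complementary} graphs, those isomorphic to their complements. An isomorphism from a graph to its complement is called an \emph{antimorphism}. Sachs~\cite{Sachs} and Ringel~\cite{Ringel} proved that a self-complementary graph has
\[
 n=4k+h,\qquad h\in\{0,1\},
\]
vertices, that every antimorphism has exactly $h$ fixed points, and that its other cycles have lengths divisible by four. Read~\cite{Read} determined the number $S_n$ of self-complementary graphs on $n$ vertices up to isomorphism, and Palmer~\cite{Palmer} showed that
\begin{equation}\label{eq:palmer}
 S_n=(1+o(1))\,\frac{2^{2k^2-2k+hk}}{k!}.
\end{equation}

The most familiar self-complementary graphs, such as the Paley graphs, are regular. This forces $n=4k+1$ and degree $2k$. The following problem is the subject of this paper. We refer to Farrugia's survey~\cite{Farrugia} for its background.

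\begin{problem}\label{prob}
How many regular self-complementary graphs on $4k+1$ vertices are there? More generally, how many self-complementary graphs have a given degree sequence?
\end{problem}

We answer the first question asymptotically. We do the same for the second whenever the degree sequence is not close to the boundary of the feasible region.

\subsection{Earlier work}

Parthasarathy and Sridharan~\cite{PS} refined Read's count to a generating function that records the degrees. The number of variables in such a generating function grows with $n$, and, to our knowledge, no asymptotic formula for its coefficients was known, even in the regular case. Clapham and Kleitman~\cite{CK} characterised the degree sequences that occur; their criterion is \eqref{eq:CK} below.

For dense graphs without prescribed symmetry, McKay and Wormald~\cite{MW90} obtained the asymptotic count by estimating a high-dimensional Cauchy integral. Barvinok and Hartigan~\cite{BH} extended this to degree sequences far from regular, and Isaev and McKay~\cite{IM} developed a general method for such integrals. Gao, Isaev and McKay~\cite{GIM} used it to count factors of a pseudorandom host graph. These results do not determine the numbers in Problem~\ref{prob}, since self-complementary graphs form only a $2^{-(3/8+o(1))n^2}$ fraction of all graphs.

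On the structural side, Kotzig~\cite{Kotzig} asked whether every regular self-complementary graph has an antimorphism whose non-trivial cycles all have length four. Hartsfield~\cite{Hartsfield} gave a counterexample.

\subsection{Enumeration theorem}

All asymptotics are as $n\to\infty$. The \emph{excess} of a vertex of degree $d$ is $2d-(n-1)$. An antimorphism changes the sign of the excess. Hence the excesses of a self-complementary graph consist of $k$ quadruples $(s_j,-s_j,s_j,-s_j)$, together with one zero if $h=1$, where
\[
 s_1\ge\dots\ge s_k\ge0,\qquad s_j\equiv n-1\pmod 2 .
\]
We call any such vector $s$ a \emph{profile}. It carries the same information as the degree sequence. Let $U_n(s)$ be the number of isomorphism classes of self-complementary graphs on $n$ vertices with profile $s$. In this notation, the theorem of Clapham and Kleitman says that $U_n(s)>0$ if and only if
\begin{equation}\label{eq:CK}
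 s_1+\dots+s_r\le r(n-1-2r)\qquad(1\le r\le k).
\end{equation}

\begin{definition}
For $\delta\in(0,1)$, a profile $s$ is \emph{$\delta$-interior} if
\[
 s_1+\dots+s_r\le r(n-1-2r-\delta n)\qquad(1\le r\le k).
\]
\end{definition}

For example, when $n$ is large, this holds if all degrees lie between $(\frac14+\delta)n$ and $(\frac34-\delta)n$.

Let $e_1,\dots,e_k$ be the standard basis of $\R^k$. Let $\A$ be the multiset containing two copies of each of $e_i+e_j$ and $e_i-e_j$ for $i<j$, and $1+h$ copies of each $e_j$. Put $M=n-3$. Then
\begin{equation}\label{eq:A}
 |\A|=2k^2-k+hk,\qquad \sum_{a\in\A}aa\T=M\,\mathrm{Id}.
\end{equation}
Define
\[
 \Phi(x)=\sum_{a\in\A}\log\cosh\ip ax-\ip sx .
\]
For a $\delta$-interior profile, $\Phi$ has a unique minimiser $\beta\in\R^k$, by Lemma~\ref{l:saddle}. Write $t_a=\tanh\ip a\beta$ and
\begin{gather*}
 Q=\frac12\sum_{a\in\A}(1-t_a^2)\,aa\T,\qquad
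 f_3(\theta)=\frac13\sum_{a\in\A}t_a(1-t_a^2)\ip a\theta^3,\\
 f_4(\theta)=-\frac1{12}\sum_{a\in\A}(1-t_a^2)(1-3t_a^2)\ip a\theta^4 .
\end{gather*}
Let $X$ be a centred Gaussian vector with covariance matrix $(2Q)^{-1}$, and set
\[
 \kappa=\E f_4(X)-\tfrac12\E f_3(X)^2 .
\]
Finally, let $\mu_q$ be the number of $j$ with $s_j=q$, and let $w(s)=2^{\mu_0}\prod_{q\ge0}\mu_q!$.

\begin{theorem}\label{t:main}
Fix $\delta\in(0,1)$ and $\eps>0$. Uniformly over $\delta$-interior profiles $s$, we have $\kappa=O(1)$ and
\[
 U_n(s)=\frac{2^{|\A|}}{w(s)\,\pi^{k/2}(\det Q)^{1/2}}
 \exp\bigl(\Phi(\beta)+\kappa+O(n^{-1/2+\eps})\bigr).
\]
\end{theorem}

The proof also identifies the symmetries of almost all of these graphs.

\begin{theorem}\label{t:sym}
Fix $\delta\in(0,1)$ and let $s$ be $\delta$-interior. All but an $e^{-\Omega(n)}$ fraction of the graphs counted by $U_n(s)$ have exactly two automorphisms and have an antimorphism whose non-trivial cycles all have length four.
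\end{theorem}

Taking $s=0$ shows that counterexamples to Kotzig's question are exponentially rare. For nearly regular degrees, Theorem~\ref{t:main} becomes fully explicit (Theorem~\ref{t:explicit}). In particular, we obtain the following.

\begin{corollary}\label{c:regular}
For every fixed $\eps>0$, the number of isomorphism classes of regular self-complementary graphs on $4k+1$ vertices is
\[
 \bigl(1+O(k^{-1/2+\eps})\bigr)\,\frac{e^{1/8}\,2^{2k^2-k}}{k!\,(2\pi k)^{k/2}} .
\]
The same estimate holds for self-complementary graphs on $4k$ vertices with all degrees in $\{2k-1,2k\}$.
\end{corollary}

Section~\ref{s:reduction} expresses $U_n(s)$ in terms of random signed sums, and Section~\ref{s:applications} contains the applications. Theorems~\ref{t:main} and~\ref{t:sym} are deduced in Section~\ref{s:proof} from a local limit theorem, which is proved in Section~\ref{s:local}. Two auxiliary lemmas are in the appendix.

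\section{From graphs to signed sums}\label{s:reduction}

From now on, $s$ is $\delta$-interior and $n$ is large. Implicit constants may depend on $\delta$ and $\eps$. By Lemma~\ref{l:saddle}, we have $\|\beta\|_\infty=O(1)$. Thus $1-t_a^2=\Theta(1)$ for all $a\in\A$, and \eqref{eq:A} shows that every eigenvalue of $Q$ is $\Theta(k)$.

\subsection{Averaging over antimorphisms}

Let $V$ consist of $[k]\times\Z_4$, together with a vertex $\infty$ if $h=1$. Define
\[
 \bar s(j,r)=(-1)^rs_j,\qquad \bar\beta(j,r)=(-1)^r\beta_j,\qquad \bar s(\infty)=\bar\beta(\infty)=0 .
\]
Let $\Gamma$ be the group of permutations of $V$ that preserve $\bar s$. Let $\Sigma_m$ be the set of permutations $\sigma$ with $\bar s\circ\sigma=-\bar s$ that have $h$ fixed points, $k-m$ cycles of length four, and all other cycle lengths in $\{8,12,\dots\}$. We call these other cycles \emph{long}. Note that $\Sigma_1$ is empty. By Lemma~\ref{l:saddle}(c), each $\sigma\in\Sigma_m$ also satisfies $\bar\beta\circ\sigma=-\bar\beta$.

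Let $N(\sigma)$ be the number of graphs on $V$ with excess function $\bar s$ for which $\sigma$ is an antimorphism. The isomorphism class of a self-complementary graph $G$ with profile $s$ contains $|\Gamma|/|\Aut G|$ graphs on $V$ with excess function $\bar s$. Each of them has $|\Aut G|$ antimorphisms. Every class therefore contributes exactly $1$ to the right side of
\begin{equation}\label{eq:average}
 U_n(s)=\frac1{|\Gamma|}\sum_{m=0}^k\ \sum_{\sigma\in\Sigma_m}N(\sigma).
\end{equation}
This is the usual orbit-counting argument, with the degrees retained.

The set $\Sigma_0$ consists of the $\Gamma$-conjugates of the permutation $\sigma_0\colon(j,r)\mapsto(j,r+1)$. An element of $\Gamma$ commuting with $\sigma_0$ permutes cycles with equal $s_j$ and rotates each cycle. There are four possible rotations if $s_j=0$, and two otherwise. Hence there are $2^kw(s)$ such elements, and
\begin{equation}\label{eq:mainterm}
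 \frac1{|\Gamma|}\sum_{\sigma\in\Sigma_0}N(\sigma)=\frac{N(\sigma_0)}{2^kw(s)} .
\end{equation}

\subsection{A product measure for each antimorphism}

Encode a graph by signs, with $\xi(uv)=1$ for edges and $\xi(uv)=-1$ for non-edges. The excess of $v$ is then $\sum_{u\ne v}\xi(uv)$.

Fix $\sigma\in\Sigma_m$. Its orbits on pairs of vertices have even length, and it is an antimorphism exactly when $\xi$ alternates along every orbit. Choose a representative $uv$ in each orbit $\omega$, and put
\[
 \xi_\omega=\xi(uv),\qquad x_\omega=\bar\beta(u)+\bar\beta(v),\qquad y_\omega=\tfrac14|\omega|\,x_\omega .
\]
The signs $\xi_\omega$ can be chosen freely and determine the graph. If its excess function is $\bar s$, then
\[
 \sum_\omega\xi_\omega y_\omega
 =\frac14\sum_{uv}\xi(uv)\bigl(\bar\beta(u)+\bar\beta(v)\bigr)
 =\frac14\sum_v\bar\beta(v)\bar s(v)=\ip s\beta .
\]
Under $\Pr_\sigma$, let the signs $\xi_\omega$ be independent, with $\Pr_\sigma(\xi_\omega=\pm1)=e^{\pm y_\omega}/(2\cosh y_\omega)$. Let $\mathcal E$ be the event that the excess function is $\bar s$. By the last display, all graphs in $\mathcal E$ are equally likely, and
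\begin{equation}\label{eq:tilt}
 N(\sigma)=e^{-\ip s\beta}\,Z(\sigma)\,\Pr_\sigma(\mathcal E),\qquad\text{where }\ Z(\sigma)=\prod_\omega 2\cosh y_\omega .
\end{equation}

For $\sigma_0$, all excesses are determined by the vector $Y\in\Z^k$ of excesses at $(1,0),\dots,(k,0)$. The orbits contribute to $Y$ as follows.
\begin{itemize}
\item For $i<j$ and $r\in\Z_4$, the orbit of $\{(i,0),(j,r)\}$ contributes $\xi_\omega(e_i+(-1)^re_j)$.
\item The orbit of $\{(j,0),(j,2)\}$, which has length two, contributes $\xi_\omega e_j$.
\item If $h=1$, the orbit of $\{(j,0),\infty\}$ contributes $\xi_\omega e_j$.
\item The orbit of $\{(j,0),(j,1)\}$ contributes nothing, because its two pairs at $(j,0)$ have opposite signs.
\end{itemize}
The orbits of the first three kinds correspond to the elements $a\in\A$, and have $y_\omega=\ip a\beta$. The $k$ orbits of the last kind have $y_\omega=0$. Therefore
\begin{equation}\label{eq:N0}
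 Y=\sum_{a\in\A}\xi_aa,\qquad N(\sigma_0)=2^{k+|\A|}\,e^{\Phi(\beta)}\,\Pr(Y=s),
\end{equation}
where the $\xi_a$ are independent signs with means $t_a$. The equation $\nabla\Phi(\beta)=0$ says that $\E Y=s$.

\subsection{The local limit theorem}

For $I\subseteq[k]$, let $\A_I$ consist of the elements $e_i\pm e_j$ of $\A$ with $i,j\in I$. Put $Y_I=\sum_{a\in\A_I}\xi_aa$, regarded as a vector in $\Z^I$.

\begin{theorem}\label{t:local}
Under the assumptions of Theorem~\ref{t:main}, the following hold.
\begin{itemize}
\item[(a)] We have $\kappa=O(1)$ and
\[
 \Pr(Y=s)=\pi^{-k/2}(\det Q)^{-1/2}\exp\bigl(\kappa+O(n^{-1/2+\eps})\bigr).
\]
\item[(b)] Uniformly over $0\le m\le k$ and $I\subseteq[k]$ with $|I|=k-m$,
\[
 \max_y\Pr(Y_I=y)\le n^{O(m+1)}\Pr(Y=s).
\]
\end{itemize}
\end{theorem}

Part (a) evaluates the term $m=0$ of \eqref{eq:average}. To see the need for (b), note that replacing two $4$-cycles by an $8$-cycle reduces the number of available graphs only by a factor $e^{-\Theta(n)}$, whereas $\Pr(Y=s)=e^{-\Theta(n\log n)}$. So the other terms cannot be bounded by ignoring the degrees. Part (b) lets us keep the degree conditions on all the remaining $4$-cycles.

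\section{Applications to nearly regular degrees}\label{s:applications}

\subsection{An explicit formula}

The next result is the analogue for self-complementary graphs of the formula of McKay and Wormald~\cite{MW90}.

\begin{theorem}\label{t:explicit}
Fix $0<\eps\le\frac1{10}$ and let $s$ be a profile with $s_1\le n^{1/2+\eps}$. Put $d_j=(n-1+s_j)/2$ and $\gamma=4(n-3)^{-2}\sum_js_j^2$. Then
\[
 U_n(s)=\frac{2^{|\A|}}{w(s)}\,
 \exp\Bigl(-\frac{(\gamma-1)^2}{16}+O(n^{-1/2+\eps})\Bigr)
 \prod_{j=1}^k2^{-(n-3)}\binom{n-3}{d_j-1}.
\]
\end{theorem}

\begin{proof}
The profile is $\frac18$-interior for large $n$, so Theorem~\ref{t:main} applies. Put $x=s/M$ and $y=\|x\|_2^2=\gamma/4$. Lemma~\ref{l:saddle}(b) gives $\|\beta\|_\infty=O(n^{-1/2+\eps})$. Expanding the equation $\sum_at_aa=s$ and using \eqref{eq:A}, we get $\|\beta-x\|_\infty=O(n^{-3/2+3\eps})$. Directly from the definition of $\A$,
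\[
 \sum_{a\in\A}\ip ax^4=M\sum_jx_j^4+24\sum_{i<j}x_i^2x_j^2 .
\]
Since $\log\cosh z=z^2/2-z^4/12+O(z^6)$, it follows that
\begin{equation}\label{eq:Phi}
 \Phi(\beta)=-\frac{My}2-\frac M{12}\sum_jx_j^4-y^2+O(n^{-1+6\eps}).
\end{equation}

Write $2Q=M(\mathrm{Id}-D)$, where $D=M^{-1}\sum_at_a^2aa\T$. By \eqref{eq:A}, the eigenvalues of $D$ are $O(n^{-1+2\eps})$ and its trace is $2y+O(n^{-1+4\eps})$. Hence
\begin{equation}\label{eq:det}
 (\det Q)^{-1/2}=(2/M)^{k/2}\exp\bigl(y+O(n^{-1+4\eps})\bigr).
\end{equation}
Also $\Var\ip aX=(1+O(n^{-1+2\eps}))\|a\|_2^2/M$, and $\sum_a\|a\|_2^4=8k^2+O(k)$. This gives $\E f_4(X)=-\frac18+O(n^{-1+2\eps})$. The coefficients $t_a(1-t_a^2)$ in $f_3$ are $O(n^{-1/2+\eps})$, so the moment bound in Lemma~\ref{l:integral}, after rescaling, gives $\E f_3(X)^2=O(n^{-1+2\eps})$. Thus
\begin{equation}\label{eq:kappa}
 \kappa=-\tfrac18+O(n^{-1+2\eps}).
\end{equation}

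On the other hand, $d_j-1=(M+s_j)/2$, and Stirling's formula yields
\begin{equation}\label{eq:stirling}
 \prod_{j=1}^k2^{-M}\binom M{d_j-1}
 =\Bigl(\frac2{\pi M}\Bigr)^{k/2}
 \exp\Bigl(-\frac{My}2-\frac M{12}\sum_jx_j^4+\frac y2-\frac1{16}+O(n^{-1+6\eps})\Bigr).
\end{equation}
Substitute \eqref{eq:Phi}--\eqref{eq:kappa} into Theorem~\ref{t:main} and divide by \eqref{eq:stirling}. Apart from the error terms, the exponent that remains is $-y^2+\frac y2-\frac1{16}=-(\gamma-1)^2/16$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:regular}]
In the regular case, $s=0$, $M=4k-2$, $|\A|=2k^2$ and $w(s)=2^kk!$. In the second case, $s=(1,\dots,1)$, $M=4k-3$, $|\A|=2k^2-k$ and $w(s)=k!$. In both cases, $\gamma=O(1/k)$ and the right side of \eqref{eq:stirling} is $(2\pi k)^{-k/2}\exp\bigl(\frac3{16}+O(n^{-1+6\eps})\bigr)$. Now apply Theorem~\ref{t:explicit}.
\end{proof}

\subsection{The degrees of a random self-complementary graph}

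McKay and Wormald~\cite{MW97} modelled the degrees of a random graph by independent binomial variables, after some conditioning and averaging. For self-complementary graphs, neither adjustment is needed.

\begin{corollary}
Choose an isomorphism class of self-complementary graphs on $n=4k+h$ vertices uniformly at random. Let $B_1,\dots,B_k$ be independent with distribution $\mathrm{Bin}(n-3,\frac12)$. Then the total variation distance between the profile of the graph and the decreasing rearrangement of $\bigl(|2B_j-(n-3)|\bigr)_{j\in[k]}$ tends to zero.
\end{corollary}

\begin{proof}
The binomial model produces a given profile $s$ with probability
\[
 \frac{2^kk!}{w(s)}\prod_{j=1}^k2^{-M}\binom M{d_j-1}.
\]
By Hoeffding's and Chebyshev's inequalities, its outcome satisfies $s_1\le n^{3/5}$ and $|\gamma-1|\le n^{-1/4}$ with probability $1-o(1)$. Uniformly over such $s$, Theorem~\ref{t:explicit} and \eqref{eq:palmer} show that the displayed probability is $(1+o(1))U_n(s)/S_n$.
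\end{proof}

\section{Proof of Theorems~\ref{t:main} and~\ref{t:sym}}\label{s:proof}

In this section we assume Theorem~\ref{t:local}.

\subsection{Antimorphisms with long cycles}

\begin{lemma}\label{l:long}
We have $\displaystyle\sum_{m\ge2}\,\sum_{\sigma\in\Sigma_m}N(\sigma)\le e^{-\Omega(n)}\,|\Sigma_0|\,N(\sigma_0)$.
\end{lemma}

\begin{proof}
Let $\sigma\in\Sigma_m$ with $m\ge2$. After conjugating by an element of $\Gamma$, we may assume that $\sigma$ agrees with $\sigma_0$ on $I\times\Z_4$, where $|I|=k-m$. We bound the two factors of \eqref{eq:tilt} that depend on $\sigma$.

Condition on the signs of all orbits except those joining two different $4$-cycles. The remaining signs are distributed as $(\xi_a)_{a\in\A_I}$, and $\mathcal E$ prescribes the value of $Y_I$. By Theorem~\ref{t:local}(b),
\begin{equation}\label{eq:Psigma}
 \Pr_\sigma(\mathcal E)\le n^{O(m)}\Pr(Y=s).
\end{equation}

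Next, the product $Z^*=\prod_{uv}\bigl(2\cosh(\bar\beta(u)+\bar\beta(v))\bigr)^{1/4}$ over all pairs does not depend on $\sigma$, and
\[
 \frac{Z(\sigma)}{Z^*}=\prod_\omega R_\omega,\qquad
 R_\omega=\frac{2\cosh(|\omega|x_\omega/4)}{(2\cosh x_\omega)^{|\omega|/4}} .
\]
The orbits of length two come from the diagonals of the $4$-cycles, one for each $j\in I$. Such an orbit has
\[
 R_\omega=\frac{2\cosh\beta_j}{(2\cosh2\beta_j)^{1/2}}\ge1 .
\]
For $\sigma_0$, this factor occurs for every $j\in[k]$, and all other factors equal $1$.

For an orbit with $\ell=|\omega|/4\ge1$, we have $R_\omega=p^\ell+(1-p)^\ell$, where $p=e^{x_\omega}/(2\cosh x_\omega)$. Since $x_\omega=O(1)$, there is a constant $c>0$ with $\max(p,1-p)\le e^{-c}$. Hence $R_\omega\le e^{-c(\ell-1)}$. In particular, $R_\omega\le1$, and $R_\omega\le e^{-c|\omega|/8}$ if $|\omega|\ge8$.

The long cycles cover $4m$ vertices, so at least $2m(n-1)$ pairs meet them. Apart from the $2m$ pairs of opposite vertices in a long cycle, all these pairs lie in orbits of length at least eight. It follows that $Z(\sigma)\le e^{-cm(n-2)/4}Z(\sigma_0)$. Together with \eqref{eq:tilt} and \eqref{eq:Psigma}, this gives $N(\sigma)\le e^{-\Omega(mn)}N(\sigma_0)$.

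Finally, cut each long cycle into blocks of four consecutive vertices and close each block into a cycle. This changes $\sigma$ at $m$ points and produces an element of $\Sigma_0$. So $|\Sigma_m|\le n^{2m}|\Sigma_0|$, and the lemma follows by summing over $m$.
\end{proof}

\subsection{Additional automorphisms}

Every graph counted by $N(\sigma_0)$ has the automorphism $\rho=\sigma_0^2$.

\begin{lemma}\label{l:aut}
At most $e^{-\Omega(n)}N(\sigma_0)$ of these graphs have an automorphism other than $\rho$ and the identity.
\end{lemma}

\begin{proof}
Let $\tau$ be such an automorphism. Replacing it by $\rho\tau$ if necessary, we may assume that $\tau$ has at least as many fixed points as $\rho\tau$. Let $S$ be the set of vertices moved by $\tau$, and let $m=|S|\ge2$. There are at most $n^{2m}$ choices of $\tau$ with a given $m$. Fix one of them.

Call a pair $z$ \emph{active} if $\tau z\notin\{z,\rho z\}$. Then $z$ and $\tau z$ both meet $S$. An inactive pair that meets $S$ is either a $2$-cycle of $\tau$ or of $\rho\tau$, or consists of two fixed points of $\rho\tau$. There are at most $2m$ pairs of the first kind. Only $\infty$ can be fixed by both $\tau$ and $\rho\tau$, so $\rho\tau$ has at most $\min(m+1,n-m)$ fixed points. Hence there are at most $m(n-m)/2$ pairs of the second kind. The number of active pairs is therefore at least
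\[
 m(n-m)+\binom m2-2m-\frac{m(n-m)}2=\frac{m(n-5)}2 .
\]

If an active pair $z$ lies in the same $\sigma_0$-orbit as $\tau z$, then $\tau z=\sigma_0^{\pm1}z$, so $\tau$ cannot be an automorphism. Otherwise, for each active $z$, the condition $\xi(\tau z)=\xi(z)$ relates the signs of two distinct orbits. These relations form a graph on the orbits with at least $m(n-5)/8$ non-isolated vertices. It has a spanning forest with at least $m(n-5)/16$ edges. Under $\Pr_{\sigma_0}$, each sign takes either value with probability bounded away from $1$. Exposing the signs along each tree shows that all the relations hold with probability $e^{-\Omega(mn)}$.

Let $I$ index the cycles of $\sigma_0$ that avoid $S$, so $|I|\ge k-m$. The relations involve none of the signs $\xi_a$ with $a\in\A_I$. Conditioning on all other signs and applying Theorem~\ref{t:local}(b), we get
\[
 \Pr_{\sigma_0}(\mathcal E\text{ holds and }\tau\text{ is an automorphism})\le e^{-\Omega(mn)}\,n^{O(m)}\Pr_{\sigma_0}(\mathcal E).
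\]
Since $\Pr_{\sigma_0}$ is uniform on $\mathcal E$, summing over $\tau$ proves the lemma.
\end{proof}

\subsection{Completing the proofs}

By \eqref{eq:average}, \eqref{eq:mainterm}, \eqref{eq:N0} and Lemma~\ref{l:long},
\[
 U_n(s)=\bigl(1+O(e^{-\Omega(n)})\bigr)\,\frac{2^{|\A|}\,e^{\Phi(\beta)}}{w(s)}\,\Pr(Y=s).
\]
Theorem~\ref{t:main} now follows from Theorem~\ref{t:local}(a).

For Theorem~\ref{t:sym}, recall that each isomorphism class contributes exactly $1$ to \eqref{eq:average}. If a class fails the conclusion, then its whole contribution comes from antimorphisms with long cycles, or from elements of $\Sigma_0$ acting on graphs with more than two automorphisms. By Lemmas~\ref{l:long} and~\ref{l:aut}, these contributions total at most $e^{-\Omega(n)}U_n(s)$. \qed

\section{Proof of the local limit theorem}\label{s:local}

Each coordinate of $Y$ is a sum of $M$ signs, so $Y-s\in2\Z^k$. Fourier inversion gives
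\begin{equation}\label{eq:fourier}
 \Pr(Y=s)=\pi^{-k}\int_{[-\pi/2,\pi/2]^k}F(\theta)\,d\theta,\qquad
 F(\theta)=e^{-i\ip s\theta}\prod_{a\in\A}\varphi_a(\ip a\theta),
\end{equation}
where $\varphi_a(z)=\cos z+it_a\sin z$. In the same way,
\begin{equation}\label{eq:fourierI}
 \max_y\Pr(Y_I=y)\le\pi^{-|I|}\int_{[-\pi/2,\pi/2]^I}F_I(\theta)\,d\theta,\qquad
 F_I(\theta)=\prod_{a\in\A_I}\bigl|\varphi_a(\ip a\theta)\bigr| .
\end{equation}
Note that $|F|\le F_{[k]}$. We may assume that $\eps<1/20$. Put
\[
 \eta=k^{-1/2+\eps},\qquad J=\pi^{k/2}(\det Q)^{-1/2}=e^{-O(k\log k)} .
\]
Within $[-\pi/2,\pi/2]^I$, let $\B_0(I)$ be the set where all $|\theta_j|\le\eta$, and let $\B_1(I)$ be the set where all $|\theta_j|\ge\pi/2-\eta$. The function $F_I$ has period $\pi$ in each coordinate. It is also unchanged when $\pi/2$ is added to all coordinates, and this shift exchanges $\B_0(I)$ and $\B_1(I)$ modulo $\pi$.

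\subsection{The contribution near the origin}

For small real $z$, uniformly in $a$,
\begin{equation}\label{eq:taylor}
 \log\varphi_a(z)=it_az-\tfrac12(1-t_a^2)z^2+\tfrac i3t_a(1-t_a^2)z^3-\tfrac1{12}(1-t_a^2)(1-3t_a^2)z^4+O(|z|^5).
\end{equation}

\begin{lemma}\label{l:inside}
We have $\kappa=O(1)$ and
\[
 \int_{\B_0([k])}F=J\exp\bigl(\kappa+O(k^{-1/2+9\eps})\bigr).
\]
Moreover, if $|I|=k-m$ with $m\le k/2$, then $\int_{\B_0(I)}F_I=\int_{\B_1(I)}F_I\le k^{O(m+1)}J$.
\end{lemma}

\begin{proof}
Since $\sum_at_aa=s$, the linear terms from \eqref{eq:taylor} cancel the factor $e^{-i\ip s\theta}$. On $\B_0([k])$, we therefore have
\[
 F(\theta)=\exp\bigl(-\theta\T Q\theta+f_4(\theta)+if_3(\theta)+O(k^2\eta^5)\bigr).
\]
The off-diagonal entries of $Q$ are $O(1)$, so Lemma~\ref{l:integral} gives the first two claims.

Let $Q_I=\frac12\sum_{a\in\A_I}(1-t_a^2)aa\T$, a matrix indexed by $I$. Its eigenvalues are $\Theta(k)$, because $\sum_{a\in\A_I}aa\T=4(|I|-1)\,\mathrm{Id}$. Taking real parts in \eqref{eq:taylor} and using Lemma~\ref{l:integral} again, we get
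\[
 \int_{\B_0(I)}F_I=O(1)\,\pi^{|I|/2}(\det Q_I)^{-1/2}.
\]
The principal submatrix $Q[I]$ of $Q$ differs from $Q_I$ by a diagonal matrix with entries $O(m+1)$. Hence $\det Q[I]\le e^{O(m+1)}\det Q_I$. The Hadamard--Fischer inequality then gives
\[
 \det Q\le\det Q[I]\prod_{j\notin I}Q_{jj}\le k^{O(m+1)}\det Q_I ,
\]
which proves the last claim.
\end{proof}

\subsection{The rest of the domain}

The way we divide the remaining region follows the tail estimates of McKay and Wormald~\cite{MW90} and of Gao, Isaev and McKay~\cite{GIM}.

\begin{lemma}\label{l:outside}
If $|I|=k-m$ with $m\le k/4$, then the integral of $F_I$ over the complement of $\B_0(I)\cup\B_1(I)$ is at most $e^{-\Omega(k^{2\eps})}\,k^{O(m+1)}J$.
\end{lemma}

\begin{proof}
We have $|\varphi_a(z)|^2=1-(1-t_a^2)\sin^2z$. So, for some constant $c>0$, the factors of $F_I$ belonging to a pair $\{i,j\}$ have product at most $e^{-c\psi_{ij}}$, where
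\[
 \psi_{ij}=\sin^2(\theta_i+\theta_j)+\sin^2(\theta_i-\theta_j)=1-\cos2\theta_i\cos2\theta_j .
\]
Call an index $j$ \emph{low} if $|\theta_j|\le\eta/2$, \emph{high} if $|\theta_j|\ge\pi/2-\eta/2$, and \emph{middle} otherwise.

If $j$ is middle, then $\psi_{ij}\ge1-\cos\eta=\Omega(\eta^2)$ for every $i$. If $i$ is low and $j$ is high, then $\psi_{ij}\ge1$. Hence $F_I\le e^{-\Omega(k^{1+\eps})}$ whenever there are more than $k^{1-\eps}$ middle indices, or more than $k^{1-\eps}$ indices of each of the other two kinds. Since $J=e^{-O(k\log k)}$, these points contribute at most $e^{-\Omega(k^{1+\eps})}J$.

At any other point, all but at most $2k^{1-\eps}$ indices are low, or all but at most $2k^{1-\eps}$ are high. The shift by $\pi/2$ exchanges these two cases, so it suffices to treat the first. Let $K=\{j\in I:|\theta_j|>\eta\}$. As $\theta\notin\B_0(I)$, we have $1\le|K|\le2k^{1-\eps}$. For $j\in K$ and each of the $\Omega(k)$ low indices $i$, we have $\psi_{ij}\ge\sin^2(\eta/2)$. Therefore
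\[
 F_I(\theta)\le e^{-\Omega(|K|k^{2\eps})}\,F_{I\setminus K}(\theta'),
\]
where $\theta'\in\B_0(I\setminus K)$ is the restriction of $\theta$. By Lemma~\ref{l:inside}, the points with a given set $K$ contribute at most
\[
 \pi^{|K|}\,e^{-\Omega(|K|k^{2\eps})}\,k^{O(m+|K|+1)}J .
\]
There are at most $k^\ell$ sets $K$ of size $\ell$. Summing over $\ell\ge1$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:local}]
On $\B_1([k])$, each factor of $F$ with $a=e_j$ has modulus bounded away from $1$. These factors are absent from $F_{[k]}$, so $|F|\le e^{-\Omega(k)}F_{[k]}$ there. By Lemmas~\ref{l:inside} and~\ref{l:outside}, the integral of $|F|$ outside $\B_0([k])$ is at most $e^{-\Omega(k^{2\eps})}J$. Part (a) follows from \eqref{eq:fourier} and Lemma~\ref{l:inside}, on replacing $\eps$ by $\eps/9$.

In particular, $\Pr(Y=s)=\Theta(\pi^{-k}J)$. For $m\le k/4$, part (b) follows from \eqref{eq:fourierI} and the same two lemmas. For $m>k/4$, it holds because $\Pr(Y=s)\ge n^{-O(k)}$.
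\end{proof}

\section{Appendix}

\subsection{The saddle point}

The next lemma plays the role that the bounds of~\cite{CDS,BH} on the parameters of the $\beta$-model play for ordinary graphs.

\begin{lemma}\label{l:saddle}
Let $s$ be $\delta$-interior and let $n$ be large in terms of $\delta$. Then $\Phi$ has a unique minimiser $\beta$, and
\begin{itemize}
\item[(a)] $\|\beta\|_\infty$ is bounded by a function of $\delta$;
\item[(b)] $2(k-1)\tanh\|\beta\|_\infty\le s_1$;
\item[(c)] $\beta_i=\beta_j$ whenever $s_i=s_j$, and $\beta_i=0$ whenever $s_i=0$.
\end{itemize}
\end{lemma}

\begin{proof}
For $x\in\R^k$, let $z_1\ge\dots\ge z_k$ be the absolute values of its coordinates. Then
\[
 \sum_{a\in\A}|\ip ax|=\sum_{j=1}^k\bigl(4(k-j)+1+h\bigr)z_j ,
\]
and the first $r$ coefficients on the right sum to $r(n-1-2r)$. By rearrangement and partial summation, the assumption on $s$ gives
\[
 \ip sx\le\sum_js_jz_j\le\sum_{a\in\A}|\ip ax|-\delta n\|x\|_1 .
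\]
Hence $\Phi(x)\ge\delta n\|x\|_1-|\A|\log2$. As $\Phi$ is strictly convex, it has a unique minimiser $\beta$. The function $\sum_a\log\cosh\ip ax$ is invariant under permutations and sign changes of the coordinates, so (c) follows from uniqueness.

Choose $i$ with $|\beta_i|=\|\beta\|_\infty$. The $i$th coordinate of the equation $\nabla\Phi(\beta)=0$ is
\begin{equation}\label{eq:coordinate}
 s_i=2\sum_{j\ne i}\bigl(\tanh(\beta_i+\beta_j)+\tanh(\beta_i-\beta_j)\bigr)+(1+h)\tanh\beta_i .
\end{equation}
Every hyperbolic tangent here vanishes or has the sign of $\beta_i$, so $\beta_i\ge0$. For each $j$, one of $\beta_i\pm\beta_j$ is at least $\beta_i$. This proves (b).

From $\Phi(\beta)\le\Phi(0)=0$, we get $\|\beta\|_1\le k/(2\delta)$. So at most $\delta k/2$ indices $j$ have $|\beta_j|>\delta^{-2}$. If $\beta_i>\delta^{-2}$, then \eqref{eq:coordinate} gives
\[
 (1-\delta)n\ge s_i\ge4\bigl(k-1-\delta k/2\bigr)\tanh(\beta_i-\delta^{-2}).
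\]
For large $n$, this implies $\tanh(\beta_i-\delta^{-2})\le1-\delta/3$, which proves (a).
\end{proof}

\subsection{Perturbed Gaussian integrals}

We use the following special cases of two results of Isaev and McKay. Here $\|\cdot\|_1$ and $\|\cdot\|_\infty$ denote the induced matrix norms.

\begin{theorem}[{\cite[Lemma 4.9 and Theorem 4.4]{IM}}]\label{t:IM}
Fix $C>1$. Let $Q$ be a real symmetric $r\times r$ matrix with eigenvalues in $[r/C,Cr]$ and off-diagonal entries in $[-C,C]$. Let $X$ be centred Gaussian with covariance matrix $(2Q)^{-1}$.
\begin{itemize}
\item[(a)] There is a real matrix $T$ such that $T\T QT=\mathrm{Id}$, $\|T\|_1,\|T\|_\infty=O(r^{-1/2})$ and $\|T^{-1}\|_\infty=O(r^{1/2})$.
\item[(b)] Let $\log r\le\rho_1\le\rho_2$, put $W_i=T([-\rho_i,\rho_i]^r)$, and let $W$ be measurable with $W_1\subseteq W\subseteq W_2$. Let $f$ be a complex polynomial with $|f(x)|\le r^Ce^{x\T Qx/r}$ on $\R^r$. Suppose that $\phi r^{-1/3}\le2/3$, and that for every $j$, both
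\[
 2\rho_2\|T\|_1\sup_{W_2}|\partial_jf|
 \qquad\text{and}\qquad
 4\rho_2^2\|T\|_1\|T\|_\infty\sum_\ell\sup_{W_2}|\partial_j\partial_\ell f|
\]
are at most $\phi r^{-1/3}$. Then, for bounded measurable $g\colon W\to\mathbb C$,
\[
 \int_We^{-x\T Qx+f(x)+g(x)}\,dx=(1+K)\,\frac{\pi^{r/2}}{(\det Q)^{1/2}}\,e^{\E f(X)+\frac12\E(f(X)-\E f(X))^2},
\]
where
\[
 |K|=O(1)\,e^{\frac12\Var\operatorname{Im}f(X)}\Bigl(\exp\bigl(\phi^3+e^{-\rho_1^2/2}\bigr)-1+\sup_W|e^g-1|\Bigr).
\]
\end{itemize}
\end{theorem}

\begin{lemma}\label{l:integral}
Let $Q$ and $X$ be as in Theorem~\ref{t:IM}. Fix $0<\eps<1/20$ and let $\eta=\Theta(r^{-1/2+\eps})$. For $d=3,4$, let $p_d(\theta)=\sum_ac_{a,d}\ip a\theta^d$, where $a$ runs over the vectors $e_j$ and $e_i\pm e_j$ in $\R^r$, and the $c_{a,d}$ are real and $O(1)$. Then $\E p_4(X)=O(1)$ and $\E p_3(X)^2=O(1)$. Moreover, for measurable $g=O(r^2\eta^5)$,
\[
 \int_{[-\eta,\eta]^r}e^{-\theta\T Q\theta+p_4+ip_3+g}\,d\theta
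 =\frac{\pi^{r/2}}{(\det Q)^{1/2}}\exp\Bigl(\E p_4(X)-\tfrac12\E p_3(X)^2+O(r^{-1/2+9\eps})\Bigr).
\]
\end{lemma}

\begin{proof}
Each $\ip aX$ is Gaussian with variance $O(1/r)$, so $\E p_4(X)=O(1)$. Each coordinate occurs in $O(r)$ vectors $a$. By Minkowski's inequality, $\E(\partial_jp_d(X))^2=O(r^{3-d})$. The Gaussian Poincar\'e inequality now gives
\[
 \Var p_d(X)=O(1/r)\,\E\|\nabla p_d(X)\|_2^2=O(r^{3-d}).
\]
By parity, $\E p_3(X)=\E\bigl(p_3(X)p_4(X)\bigr)=0$. Hence $\E p_3(X)^2=O(1)$, and $f=p_4+ip_3$ satisfies
\[
 \E f(X)+\tfrac12\E(f(X)-\E f(X))^2=\E p_4(X)-\tfrac12\E p_3(X)^2+O(1/r).
\]

Apply Theorem~\ref{t:IM}(b) with $W=[-\eta,\eta]^r$, $\rho_1=\eta/\|T\|_\infty$ and $\rho_2=\eta\|T^{-1}\|_\infty$. Both radii are $\Theta(r^\eps)$, and $\|\theta\|_\infty=O(\eta)$ on $W_2$. Thus
\[
 \sup_{W_2}|\partial_jf|=O(r\eta^2),\qquad \sum_\ell\sup_{W_2}|\partial_j\partial_\ell f|=O(r\eta),
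\]
and we may take $\phi=O(r^{-1/6+3\eps})$. The growth condition holds after increasing $C$, since $|f(x)|=O(r^2)(1+\|x\|_2^4)$. Finally, $g=O(r^{-1/2+5\eps})$, so $K=O(r^{-1/2+9\eps})$.
\end{proof}

\end{document}
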